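\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bX}{\underline{\bf X}}
\newcommand{\bx}{\underline{\bf x}}
\newcommand{\bW}{\underline{\bf W}}
\newcommand{\by}{\underline{\bf y}}
\newcommand{\bq}{\underline{\bf q}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Random flights in $\mathbb{R}^d$ with arbitrary Dirichlet displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random flights in $\mathbb{R}^d$, $d\geq2$, whose displacements are uniformly oriented and have Dirichlet-distributed lengths with arbitrary positive parameters. The density of the position $\bX_d(t)$ is expressed by a single integral, for every dimension and every number of changes of direction.

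We then determine all the flights whose density has the form $A(c^2t^2-\|\bx_d\|^2)^b$. This was previously known for equal parameters, where two infinite families occur. Outside these families and their known variants there are exactly four such flights. Their parameters are $(1,1,1,2,3)$ in $\mathbb{R}^2$ and $(2,2,3,4)$, $(\frac13,\frac23,\frac23)$, $(\frac13,\frac23,\frac43)$ in $\mathbb{R}^3$. The last two end uniformly in the ball, and they complete the list of Dirichlet flights with this property.

The last Section treats $\mathbb{R}^3$, where the integrand is elementary.
\\

{\it Key words: Dirichlet distributions, Gegenbauer functions, hypergeometric functions, hyperuniform laws, random flights, Stieltjes transforms.}
\end{abstract}

\section{Introduction}

Pearson (1905) asked for the law of the endpoint of a walk made of equal steps in random directions. Exact answers are easier to find when the steps have random lengths with a prescribed sum. If the turns occur at Poisson times, the law is elementary in the plane (Stadje, 1987) and in $\mathbb{R}^4$ (Orsingher and De Gregorio, 2007). Franceschetti (2007) asked when such a walk ends uniformly in a ball. Le Ca\"er (2010) and De Gregorio and Orsingher (2012) reached every dimension by giving the steps a Dirichlet law adapted to the space.

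The model is the following. A particle leaves the origin of $\mathbb{R}^d$, $d\geq2$, with speed $c$ and changes direction $n\geq1$ times before time $t$. The durations $\tau_1,\dots,\tau_{n+1}$ of its displacements are positive, have sum $t$, and have density
\begin{equation}\label{dir}
\frac{\Gamma(Q)}{\prod_{j=1}^{n+1}\Gamma(q_j)}\,\frac1{t^{Q-1}}\prod_{j=1}^{n+1}\tau_j^{q_j-1},\qquad Q=q_1+\dots+q_{n+1},
\end{equation}
where $\bq=(q_1,\dots,q_{n+1})$ is any vector of positive numbers. The directions $\underline\Theta_1,\dots,\underline\Theta_{n+1}$ are uniform on the unit sphere, independent of one another and of the durations. The position at time $t$ is
$$\bX_d(t)=c\sum_{j=1}^{n+1}\tau_j\underline\Theta_j .$$
Its law does not depend on the order of the $q_j$.

The main theorem of De Gregorio and Orsingher (2012), found also by Le Ca\"er (2010), concerns the cases where all the $q_j$ equal $d-1$, or all equal $\frac d2-1$. The density of $\bX_d(t)$ is then
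\begin{equation}\label{power}
A\,(c^2t^2-\|\bx_d\|^2)^b,\qquad \|\bx_d\|<ct,
\end{equation}
with $b=\frac n2(d-1)-1$ and $b=n(\frac d2-1)-1$ respectively. Laws of the form \eqref{power} are called hyperuniform. If we write $k=d+2b+2$, then $k>d$ and
$$A=\frac{\Gamma(\frac k2)}{\pi^{d/2}\,\Gamma(\frac{k-d}2)\,(ct)^{k-2}} .$$
For integer $k$, \eqref{power} is the projection on $\mathbb{R}^d$ of the uniform law on a sphere of $\mathbb{R}^k$.

Le Ca\"er (2010) proved that no other choice of \emph{equal} parameters leads to \eqref{power}. He also showed that in both families one parameter may be raised by $1$. This modification does not change the law of the unordered steps (Le Ca\"er, 2015). Letac and Piccioni (2014, Corollary 8) reduced the problem for general $\bq$ to an identity between hypergeometric functions, and solved that identity for equal parameters (their Theorem 9). To our knowledge the general case has remained open.

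Other densities have been computed for special parameters. The case $q_j=d$ is treated by Le Ca\"er (2011), and for $d=2$ by Beghin and Orsingher (2010). The case $q_j=1$ with $d$ even is treated by Letac and Piccioni (2014), and for $d=6$ by Kolesnik (2009). For two steps see De Gregorio (2014) and Le Ca\"er (2015). For general parameters, De Gregorio (2014) gives an $(n+1)$-fold integral of Bessel functions.

In this paper no restriction is placed on $d$, $n$ or $\bq$. Theorem \ref{thdens} gives the density of $\bX_d(t)$ as a single integral. Theorem \ref{thclass}, our main result, solves the identity of Letac and Piccioni completely. The known flights do not exhaust the solutions: there are exactly four more, shown in Table \ref{tab}.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
$d$&$\bq$&$k$&density for $\|\bx_d\|<ct$\\ \hline
$2$&$(1,1,1,2,3)$&$6$&$\frac{2}{\pi(ct)^4}(c^2t^2-\|\bx_2\|^2)$\\
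$3$&$(2,2,3,4)$&$9$&$\frac{105}{32\pi(ct)^7}(c^2t^2-\|\bx_3\|^2)^2$\\
$3$&$(\frac13,\frac23,\frac23)$&$5$&$\frac{3}{4\pi(ct)^3}$\\
$3$&$(\frac13,\frac23,\frac43)$&$5$&$\frac{3}{4\pi(ct)^3}$
\end{tabular}
\end{center}
\caption{The four exceptional hyperuniform flights.}\label{tab}
\end{table}

For equal parameters the necessary conditions come from two moments. In general there are arbitrarily many unknowns, and we use instead the differential equation satisfied by each factor of the identity. When all factors are polynomials, expansions at two points leave only a few candidates. Otherwise we compare the singularities and the complex zeros of the two sides.

We write $F(a,b;c;z)$ for the principal branch of the Gauss hypergeometric function on $\mathbb{C}\setminus[1,\infty)$, and $(a)_m=a(a+1)\cdots(a+m-1)$. The classical formulae for $F$ that we use are in Chapter 15 of Abramowitz and Stegun (1964), quoted as AS.

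\section{Exact distributions for arbitrary Dirichlet parameters}

Put $\bW=\bX_d(t)/(ct)$, $V=\|\bW\|^2$, $\rho=\frac{d-1}2$ and
$$\varphi_{q,d}(z)=F\left(\frac q2,\frac{q+1}2;\frac d2;z\right),\qquad \Pi(z)=\prod_{j=1}^{n+1}\varphi_{q_j,d}(z)=\sum_{m=0}^\infty\kappa_mz^m .$$
Our starting point is Theorem 1 of Letac and Piccioni (2014):
\begin{equation}\label{LP}
E\left\{(1+\langle\by,\bW\rangle)^{-Q}\right\}=\Pi(\|\by\|^2),\qquad\|\by\|<1 .
\end{equation}
It follows from $E\{(\sum_j s_j\tau_j/t)^{-Q}\}=\prod_js_j^{-q_j}$, $s_j>0$, together with $E\{(1+\langle\by,\underline\Theta_j\rangle)^{-q}\}=\varphi_{q,d}(\|\by\|^2)$. By isotropy the left-hand side of \eqref{LP} is also $E\{\varphi_{Q,d}(V\|\by\|^2)\}$. Hence
\begin{equation}\label{mom}
E\{V^m\}=\frac{(\frac d2)_m\,m!}{(\frac Q2)_m(\frac{Q+1}2)_m}\,\kappa_m,\qquad m\geq0 .
\end{equation}

We invert \eqref{LP} through its boundary values, in the spirit of the work of Cifarelli and Regazzini (1990) on real Dirichlet means. To cover small values of $Q$ we also need the functions
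$$\Pi_0=\Pi,\qquad\Pi_{l+1}(z)=\Pi_l(z)+\frac{2z}{Q+l}\,\Pi_l'(z).$$
Applying $\by\cdot\nabla$ to \eqref{LP} repeatedly shows that
\begin{equation}\label{LPl}
E\left\{(1+\langle\by,\bW\rangle)^{-Q-l}\right\}=\Pi_l(\|\by\|^2).
\end{equation}

\begin{theorem}\label{thdens}
Let $d\geq2$, $n\geq1$ and $q_1,\dots,q_{n+1}>0$. Choose an integer $l\geq0$ such that $P=Q+l>\frac{d+1}2$, and put
$$\alpha=P-\frac{d+1}2,\qquad K(u)=(1-u)^{\alpha-1}F\left(\frac{P-d}2,\frac{P-d+1}2;\alpha;1-u\right).$$
Then $\bX_d(t)$ has a density, which for $0<\|\bx_d\|<ct$ is
\begin{equation}\label{dens}
p_{\bX_d}(\bx_d,t;n)=\frac{2^{1-P}\,\Gamma(P)}{\pi^{\frac{d+1}2}\,\Gamma(\alpha)\,\|\bx_d\|^d}\,\Im\int_{\mathcal C}\Pi_l\left(\frac uv\right)K(u)\,du,\qquad v=\frac{\|\bx_d\|^2}{c^2t^2}.
\end{equation}
Here $\mathcal C$ is any smooth path in the upper half-plane from a point of $(0,v)$ to $1$.
\end{theorem}

\begin{proof}
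The integrand is holomorphic in the upper half-plane, real on $(0,v)$, and $O(|1-u|^{\alpha-1})$ near $1$. Hence \eqref{dens} does not depend on $\mathcal C$. By isotropy and the duplication formula, we have to show that $V$ has the density
\begin{equation}\label{w}
w(v)=\frac{C}{\pi v}\,\Im\int_{\mathcal C}\Pi_l\left(\frac uv\right)K(u)\,du,\qquad C=\frac{\Gamma(\frac P2)\Gamma(\frac{P+1}2)}{\Gamma(\frac d2)\Gamma(\alpha)} .
\end{equation}
Note that $V$ has no atom at $0$ or $1$, because the directions are independent and have no atoms.

Suppose first that $l=0$ and that $\bq$ lies in the nonempty open set
$$\Omega_0=\{\,q_j>\rho\text{ for all }j,\quad\rho+1<Q<(n+1)\rho+1\,\}.$$
By AS 15.3.6 and 15.3.7, we have $\Pi(z)=O(|1-z|^{(n+1)\rho-Q})$ near $1$ and $\Pi(z)=O(|z|^{-Q/2})$ at infinity. The singularity at $1$ is integrable, so Cauchy's formula gives the absolutely convergent integrals
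$$\kappa_m=\frac1\pi\int_1^\infty\Im\Pi(z+i0)\,z^{-m-1}dz .$$
For the same reason $\mathcal C$ can be pushed onto the real axis, and
$$w(v)=\frac C\pi\int_1^{1/v}\Im\Pi(z+i0)\,K(vz)\,dz .$$
Integrating the series of $K$ term by term and using Gauss's sum (AS 15.1.20), we get
$$C\int_0^1u^mK(u)\,du=\frac{C\,m!\,\Gamma(\alpha)}{\Gamma(\alpha+m+1)}\,F\left(\frac{Q-d}2,\frac{Q-d+1}2;\alpha+m+1;1\right)=\frac{(\frac d2)_m\,m!}{(\frac Q2)_m(\frac{Q+1}2)_m},$$
with absolute convergence. By Fubini's theorem and \eqref{mom}, $w$ is integrable and $\int_0^1v^mw(v)\,dv=E\{V^m\}$ for all $m\geq0$. A finite signed measure on $[0,1]$ is determined by its moments, so $w$ is the density of $V$.

Next let $l=0$ and let $\bq$ range over the convex set $\Omega=\{q_j>0,\ Q>\rho+1\}$. Fix a continuous function $g$ with compact support in $(0,1)$. By \eqref{dir}, $E\{g(V)\}$ is real analytic on $\Omega$. One path $\mathcal C$ serves for all $v$ in the support of $g$. On this path the integrand of \eqref{w} is holomorphic in $\bq$ for $\Re q_j>0$, $\Re\alpha>0$, and is locally uniformly $O(|1-u|^{\Re\alpha-1})$. Hence $\int g(v)w(v)\,dv$ is also real analytic on $\Omega$. The two functions agree on $\Omega_0$, and therefore on $\Omega$. This proves the theorem for $l=0$.

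For general $l$, multiply \eqref{dir} by $(\sum_j\tau_j/t)^l=1$ and expand. This writes \eqref{dir} as a finite mixture of Dirichlet laws whose parameters have sum $P$. The case $l=0$ applies to each of them. By \eqref{LP} and \eqref{LPl}, the corresponding mixture of their products $\Pi$ is $\Pi_l$. Since \eqref{w} is linear in this function, the proof is complete.
\end{proof}

\begin{remark}
For $d=2$ and $\bq=(1,1)$ we have $\Pi(z)=(1-z)^{-1}$ and $K(u)=(1-u)^{-1/2}$. Only the pole at $u=v$ contributes to \eqref{dens}, and we recover the known density $(2\pi ct)^{-1}(c^2t^2-\|\bx_2\|^2)^{-1/2}$.
\end{remark}

\section{Classification of the hyperuniform flights}

\begin{theorem}\label{thclass}
Let $d\geq2$ be an integer, $n\geq1$ and $q_1,\dots,q_{n+1}>0$. The density of $\bX_d(t)$ has the form \eqref{power} if and only if, after reordering the parameters, one of the following holds:
\begin{itemize}
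\item[(i)] $q_1=\dots=q_n=d-1$ and $q_{n+1}\in\{d-1,d\}$, with $b=\frac n2(d-1)-1$;
\item[(ii)] $d\geq3$, $q_1=\dots=q_n=\frac d2-1$ and $q_{n+1}\in\{\frac d2-1,\frac d2\}$, with $b=n(\frac d2-1)-1$;
\item[(iii)] $d=2$ and $\bq=(1,1,1,2,3)$, with $b=1$;
\item[(iv)] $d=3$ and $\bq=(2,2,3,4)$, with $b=2$;
\item[(v)] $d=3$ and $\bq=(\frac13,\frac23,\frac23)$ or $\bq=(\frac13,\frac23,\frac43)$, with $b=0$.
\end{itemize}
\end{theorem}

Before the proof we restate the problem and collect some classical facts. The law \eqref{power} is characterized by $E\{V^m\}=(\frac d2)_m/(\frac k2)_m$, where $k>d$ is real. By \eqref{mom} this means $\Pi=\varphi_{Q,k}$, which is the identity of Letac and Piccioni. Introduce the Gegenbauer functions
$$f_{q,d}(x)=F\left(q,d-1-q;\frac d2;\frac{1-x}2\right),\qquad x\in\mathbb{C}\setminus(-\infty,-1].$$
A quadratic transformation (AS, Section 15.3) gives
\begin{equation}\label{quad}
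\varphi_{q,d}(1-x^{-2})=x^qf_{q,d}(x),\qquad x\geq1 .
\end{equation}
Since $Q=\sum_jq_j$, the flight has the law \eqref{power} if and only if
\begin{equation}\label{main}
\prod_{j=1}^{n+1}f_{q_j,d}(x)=f_{Q,k}(x).
\end{equation}

The following three properties of $f=f_{q,d}$ hold for $q>0$ and every real $d\geq2$, so they apply to both sides of \eqref{main}. The function $f$ depends on $q$ only through $a=|q-\rho|$.

\medskip
\noindent{\bf (P1)} We have $f(1)=1$ and
\begin{equation}\label{ode}
(x^2-1)f''+d\,xf'=q(q-d+1)f .
\end{equation}
Thus $f$ continues analytically along every path avoiding $\pm1$, and each continuation has only simple zeros away from $\pm1$. If $x=\cosh r$, the left-hand side of \eqref{ode} becomes $f_{rr}+(d-1)\coth r\,f_r$. The singular points are then the points of $i\pi\mathbb{Z}$, each with exponents $0$ and $2-d$. Moreover
\begin{equation}\label{der}
f_{q,d}'=\frac{a^2-\rho^2}{d}\,f_{q+1,d+2},\qquad f_{q,3}(\cosh r)=\frac{\sinh ar}{a\sinh r},
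\end{equation}
and the passage from $(q,d)$ to $(q+1,d+2)$ preserves $a$.

\medskip
\noindent{\bf (P2)} The function $f$ is a polynomial if and only if $q=d-1+m$ with $m\in\{0,1,2,\dots\}$, that is, $a=\rho+m$. It then has degree $m$ and the parity of $m$, so that $f(-1)=\pm1$. Otherwise, as $x\downarrow-1$, $f(x)$ is asymptotic to a nonzero multiple of $(1+x)^{1-d/2}$ if $d>2$, and of $\log(1+x)$ if $d=2$.

If $d$ is an even integer, then $f=G_0+G_1\log(1+x)$ near $-1$, with $G_0$ and $G_1$ meromorphic. Here $G_1\not\equiv0$ when $q\notin\mathbb{Z}$ (AS 15.3.10 and 15.3.12).

\medskip
\noindent{\bf (P3)} Put $\varepsilon=(2x)^{-2}$. Let $L_a(\varepsilon)=\varepsilon^a$ if $a\notin\mathbb{Z}$, and $L_a(\varepsilon)=\varepsilon^a\log\varepsilon$ if $a\in\mathbb{Z}$. By \eqref{quad} we have $x^{\rho-a}f(x)=\varphi_{\rho-a,d}(1-4\varepsilon)$. For $a>0$, AS 15.3.6 and 15.3.11 give, as $x\to+\infty$,
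\begin{equation}\label{inf}
f(x)=C\,x^{a-\rho}\left[H(\varepsilon)+\gamma(a,\rho)\,L_a(\varepsilon)\,(1+O(\varepsilon))\right].
\end{equation}
Here $C>0$, and $H$ is holomorphic at $0$ with $H(0)=1$. The constant $\gamma(a,\rho)$ vanishes exactly when $f$ is a polynomial, and
\begin{equation}\label{gamma}
\gamma(a,\rho)=\frac{\Gamma(-a)\,\Gamma(\rho+a)}{\Gamma(a)\,\Gamma(\rho-a)}\qquad\text{for }a\notin\mathbb{Z}.
\end{equation}
For $a=0$, AS 15.3.10 gives, with $\psi=\Gamma'/\Gamma$,
\begin{equation}\label{inf0}
f(x)=C\,x^{-\rho}\left[\log x+B_\rho+o(1)\right],\qquad B_\rho=\psi(1)-\tfrac12\psi\left(\tfrac\rho2\right)-\tfrac12\psi\left(\tfrac{\rho+1}2\right).
\end{equation}
The constant $B_\rho$ is strictly decreasing in $\rho$.

\begin{proof}[Proof of Theorem \ref{thclass}]
We write $f_j=f_{q_j,d}$ and
$$a_j=|q_j-\rho|,\qquad R=\frac{k-1}2>\rho,\qquad a=|Q-R| .$$
When $f_j$ is a polynomial, $m_j$ denotes its degree.

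\medskip
\noindent{\it Step 1. The listed flights satisfy \eqref{main}.}
For every value of $d$,
$$f_{d-1,d}=1,\qquad f_{d,d}=x,\qquad f_{d+1,d}=\frac{(d+1)x^2-1}{d},\qquad f_{d+2,d}=\frac{x\,((d+3)x^2-3)}{d}.$$
The first two formulae give (i), with $k=(n+1)(d-1)+1$. The last three give $f_{d,d}\,f_{d+1,d}=f_{3d+2,3d}$. In cases (iii) and (iv) we have $Q=3d+2$, so \eqref{main} holds with $k=3d$. Case (ii), with $k=(n+1)(d-2)+2$, follows from
$$f_{\frac d2-1,d}=f_{\frac d2,d}=\left(\frac{1+x}2\right)^{1-\frac d2}.$$

In case (v) take $k=5$. For both vectors the $a_j$ are $\frac13,\frac13,\frac23$, and $a=\frac13$. Put $x=\cosh r$ and $\theta=r/3$. By \eqref{der}, the left-hand side of \eqref{main} is a multiple of $\sinh^3\theta\cosh\theta/\sinh^3r$. The right-hand side is a multiple of
$$\frac1{\sinh r}\,\frac{d}{dr}\,\frac{\sinh\theta}{\sinh r}=\frac{\frac13\cosh\theta\sinh3\theta-\sinh\theta\cosh3\theta}{\sinh^3r}=-\frac83\,\frac{\sinh^3\theta\cosh\theta}{\sinh^3r}.$$
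Both sides equal $1$ at $r=0$, so they coincide.

\medskip
From now on we assume that \eqref{main} holds.

\medskip
\noindent{\it Step 2. If every $f_j$ is a polynomial, then (i), (iii) or (iv) holds.}
The function $f_{Q,k}$ is a polynomial of degree $M=\sum_jm_j$. By (P2), $Q=k-1+M$, and therefore $k=(n+1)(d-1)+1$. Its zeros are simple, so at most one $m_j$ is odd.

Let $f$ be a polynomial solution of \eqref{ode} with $f(1)=1$, and let $e=f'(1)=q(q-d+1)/d$. Differentiating \eqref{ode} gives $(d+2)f''(1)=d\,e(e-1)$, whence
$$(\log f)'(1)=e,\qquad(\log f)''(1)+(\log f)'(1)=-\frac{2e(e-1)}{d+2}.$$
The Taylor coefficients of $f$ at $0$ satisfy $(i+1)(i+2)c_{i+2}=(i(i+d-1)-de)\,c_i$. Hence, with $\mu=d(e-1)$,
\begin{align*}
\log\frac{f(x)}{f(0)}&=-\frac{de}2\,x^2-\frac{de\,(de+d+1)}{12}\,x^4+O(x^6)&&\text{if $f$ is even},\\
\log\frac{f(x)}{xf'(0)}&=-\frac\mu6\,x^2-\frac{\mu\,(\mu+3d+9)}{180}\,x^4+O(x^6)&&\text{if $f$ is odd}.
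\end{align*}

Now put $e_j=m_j(m_j+d-1)/d$ and $e=M(M+k-1)/k$. Comparing the logarithms of the two sides of \eqref{main} at $x=1$, we find
\begin{equation}\label{at1}
e=\sum_je_j,\qquad\frac{e(e-1)}{k+2}=\frac1{d+2}\sum_je_j(e_j-1).
\end{equation}
If all $m_j$ are even, the terms in $x^2$ at the origin give $ke=d\sum_je_j=de$. Then $e=0$ and $M=0$, which is case (i).

Otherwise let $m_1$ be the odd degree, and set
$$\delta=e_1-1=\frac{(m_1-1)(m_1+d)}d,\qquad\sigma=\sum_{j>1}e_j,\qquad\sigma_2=\sum_{j>1}e_j^2,\qquad\omega=\frac{e-1}2=\frac{\delta+\sigma}2 .$$
If $\omega=0$, then $m_1=1$ and the other degrees vanish, which is again case (i). Let $\omega>0$. The terms in $x^2$ and $x^4$ at the origin give
\begin{align}
2k\omega&=d\delta+3d\sigma,\label{x2}\\
2k\omega\,(2k\omega+3k+9)&=d\delta\,(d\delta+3d+9)+15d\,(d\sigma_2+(d+1)\sigma).\label{x4}
\end{align}
Put
$$h=\frac{k-d}d=\frac{n(d-1)}d,\qquad\eta=h+\frac2d .$$
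From \eqref{x2} and $\delta+\sigma=2\omega$ we get $\sigma=h\omega$ and $\delta=(2-h)\omega$. In particular $h\leq2$. With these values \eqref{x4} becomes
\begin{equation}\label{s2}
5\sigma_2=h\omega\,[(h+4)\omega+2\eta].
\end{equation}
Since $\sigma_2\leq\sigma^2=h^2\omega^2$, this forces $h>1$. The second equation in \eqref{at1} reads
$$(4\omega^2+2\omega)\left(1-\frac h{1+\eta}\right)=(2-h)^2\omega^2+2(1-h)\omega+\sigma_2 .$$
Inserting \eqref{s2}, subtracting $4\omega^2+2\omega$ and dividing by $h\omega$, we arrive at
\begin{equation}\label{omega}
\omega\,[10-(8-3h)(1+\eta)]=\eta\,(4-\eta).
\end{equation}
The condition $1<h\leq2$ leaves three possibilities.
\begin{itemize}
\item $n=2$ and $d\geq3$. Here $h=2-\frac2d$ and $\eta=2$, so \eqref{omega} gives $\omega=\frac{2d}{2d-9}$. Thus $d\geq5$ and
$$(m_1-1)(m_1+d)=d\delta=\frac{4d}{2d-9}.$$
It follows that $m_1\geq3$, so the left-hand side is at least $2(d+3)$. For $d\geq6$ the right-hand side is at most $8$. For $d=5$ it equals $20$, while the left-hand side takes the values $16,40,72,\dots$. There is no solution.
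\item $n=3$ and $d=2$. Here $h=\frac32$ and $\eta=\frac52$, so \eqref{omega} gives $\omega<0$. This is impossible.
\item $(n,d)=(3,3)$ or $(4,2)$. Here $h=2$, so $\delta=0$ and $m_1=1$. Equation \eqref{omega} gives $\sigma=2\omega=\frac83$ for $d=3$ and $\sigma=3$ for $d=2$. In both cases $\sigma=2(d+1)/d$. This is the smallest positive value of $e_j$ for even $m_j$, and it is attained at $m_j=2$. Hence the degrees are $1,2,0,\dots,0$, which gives (iv) and (iii).
\end{itemize}

\medskip
\noindent{\it Step 3. If some $f_j$ is not a polynomial, then $d\geq3$ and $0<a\leq\frac12$.}
Let $J\neq\emptyset$ be the set of indices of the non-polynomial factors, and let $\nu=|J|$. Let $x\downarrow-1$ in \eqref{main} and use (P2). The left-hand side is unbounded, so $f_{Q,k}$ is not a polynomial and has the order of $(1+x)^{1-k/2}$, with $k>2$. A power of a logarithm cannot match this. Therefore $d\geq3$ and
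\begin{equation}\label{k}
k-2=\nu\,(d-2).
\end{equation}
Since $k>d$, we have $\nu\geq2$.

Now let $x\to+\infty$ and use (P3). The powers of $x$ give $\sum_j(a_j-\rho)=a-R$. By \eqref{k} this is
\begin{equation}\label{deg}
\sum_{j\in J}\left(a_j-\frac12\right)+\sum_{j\notin J}m_j=a-\frac12 .
\end{equation}
The powers of $\log x$ show that exactly one $a_j$ vanishes if $a=0$, and none does if $a>0$. Suppose that $a=0$. Each factor with $a_j>0$ is a constant times $x^{a_j-\rho}(1+O(x^{-\beta}))$ for some $\beta>0$. Then \eqref{inf0} gives $B_\rho=B_R$, which is false. So $a$ and all the $a_j$ are positive.

Let $a_*=\min_{j\in J}a_j$, and let $s$ be the number of indices in $J$ attaining the minimum. The leading constants in \eqref{main} agree, so the brackets in \eqref{inf} multiply. This gives
$$H_1(\varepsilon)+s\,\gamma(a_*,\rho)\,L_{a_*}(\varepsilon)(1+o(1))=H_2(\varepsilon)+\gamma(a,R)\,L_a(\varepsilon)(1+o(1)),$$
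where $H_1,H_2$ are holomorphic at $0$ and both constants $\gamma$ are nonzero. A function holomorphic at $0$ cannot be asymptotic to a nonzero multiple of $L_{a_*}$ or of $L_a$. Consequently
\begin{equation}\label{s}
a_*=a,\qquad s\,\gamma(a,\rho)=\gamma(a,R).
\end{equation}
Now \eqref{deg} yields $\nu(a-\frac12)\leq a-\frac12$. Since $\nu\geq2$, we conclude that $a\leq\frac12$.

\medskip
\noindent{\it Step 4. If $a=\frac12$, then (ii) holds.}
All the terms on the left of \eqref{deg} are nonnegative, so they all vanish. Thus $q_j\in\{\frac d2-1,\frac d2\}$ for $j\in J$, and $q_j=d-1\geq2$ for $j\notin J$. On the other hand $Q=R\pm\frac12$, so \eqref{k} gives $Q-\nu(\frac d2-1)\in\{0,1\}$. Hence there is no polynomial factor, and at most one $q_j$ equals $\frac d2$.

\medskip
\noindent{\it Step 5. If $a<\frac12$, then $d=3$ and $a=1/N$ for an integer $N\geq3$.}
By \eqref{s} and \eqref{gamma},
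$$s=\frac{\Gamma(R+a)}{\Gamma(R-a)}\cdot\frac{\Gamma(\rho-a)}{\Gamma(\rho+a)}>1,$$
because $\psi$ is increasing and $R>\rho>a$. So $s\geq2$, and we may assume that $a_1=a_2=a$. In particular $f_1=f_2$.

Suppose that $d$ is even. Then $k$ is even by \eqref{k}, and $q_1=\rho\pm a$ is not an integer. By (P2), near $-1$ the left-hand side of \eqref{main} is a polynomial of degree at least $2$ in $\log(1+x)$, with meromorphic coefficients. The right-hand side has degree at most $1$. This is impossible, as one sees by turning repeatedly around $-1$. So $d$ is odd and $\rho$ is a positive integer.

Consider $U(r)=\sinh^{d-2}r\;f_1(\cosh r)$. For $d=3$ it is a multiple of $\sinh ar$. By \eqref{der}, raising $d$ by $2$ replaces $U$ by a nonzero multiple of $U'\sinh r-(d-2)U\cosh r$. By induction,
\begin{equation}\label{U}
U(r)=\sum_{l=0}^{\rho-1}c_l\sinh\big((a+\rho-1-2l)\,r\big).
\end{equation}
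Thus $U$ is an odd entire function of exponential type, with a zero of order $d-2$ at the origin. By \eqref{inf}, it has the exact order of $e^{(a+\rho-1)r}$ as $r\to+\infty$.

The function $U$ has no zero outside $i\pi\mathbb{Z}$. Indeed, $f_1$ occurs twice in \eqref{main}, so such a zero would be a multiple zero of a continuation of $f_{Q,k}$, contrary to (P1). From \eqref{U} we have
$$U(i\pi m)=\pm\,i\sin(\pi ma)\sum_lc_l,\qquad m\in\mathbb{Z},$$
and $U(i\pi)\neq0$ by (P2). So the zeros of $U$ are exactly the points $i\pi m$ with $ma\in\mathbb{Z}$.

If $a$ were irrational, Hadamard's factorization theorem and oddness would make $U$ a multiple of $r^{d-2}$, against its growth. So $a$ is rational, and its reduced denominator $N$ is at least $3$ because $0<a<\frac12$. By \eqref{U}, $U(r+i\pi N)=\pm U(r)$. Hence the zeros of $U$ form the set $i\pi N\mathbb{Z}$, and all have order $d-2$. Hadamard's theorem and oddness now show that $U$ is a multiple of $\sinh^{d-2}(r/N)$. Comparing the growth rates, we obtain
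$$a+\rho-1=\frac{2\rho-1}N\leq\frac{2\rho-1}3 .$$
This forces $\rho<2$. Therefore $\rho=1$, $d=3$ and $a=1/N$.

\medskip
\noindent{\it Step 6. If $d=3$ and $a=1/N$ with $N\geq3$, then (v) holds.}
Now $f_j(\cosh r)=\sinh(a_jr)/(a_j\sinh r)$, and $j\in J$ exactly when $a_j\notin\mathbb{Z}$. The product is meromorphic in $r$. At $r=i\pi m$ its order is minus the number of indices $j$ with $ma_j\notin\mathbb{Z}$. By (P1) and \eqref{k}, this number must be $0$ or $k-2=\nu$. The index $j=1$ shows that it is $0$ for $m=N$ and $\nu$ for $0<m<N$. Hence every $b_j=Na_j$ is an integer, and $b_j$ is coprime to $N$ for $j\in J$.

If two indices of $J$ had the same value $b_j\geq2$, the point $r=i\pi N/b_j\notin i\pi\mathbb{Z}$ would be a multiple zero of the product. So, if $s_i$ denotes the number of indices with $b_j=i$,
\begin{equation}\label{si}
s_1=s\geq2,\qquad s_i\leq1\quad\text{for }2\leq i<N .
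\end{equation}

Put $T=e^{-2r/N}$, so that $\varepsilon=T^N(1+T^N)^{-2}$. The bracket in \eqref{inf} for $f_j$ is $(1-T^{b_j})(1+O(T^N))$. Since $\gamma(a,1)=-1$, it follows from \eqref{s} that the bracket for $f_{Q,k}$ is $1-sT+O(T^N)$. Therefore
$$\prod_j\,(1-T^{b_j})=1-sT+O(T^N).$$
The coefficient of $T^2$ gives $s_2=\binom s2$. By \eqref{si}, $s=2$ and $s_2=1$. We have $(1-T)^2(1-T^2)=1-2T+2T^3-T^4$. If $N\geq4$, the coefficient of $T^3$ would give $s_3=2$, contrary to \eqref{si}. So $N=3$.

We may thus take $(a_1,a_2,a_3)=(\frac13,\frac13,\frac23)$, and any further index of $J$ has $a_j\geq\frac43$. The first three indices already contribute $-\frac16=a-\frac12$ to \eqref{deg}. Hence $J=\{1,2,3\}$, $k=5$, and $q_j=2$ for $j\notin J$. Finally,
$$q_1,q_2\in\{\tfrac23,\tfrac43\},\qquad q_3\in\{\tfrac13,\tfrac53\},\qquad Q=2\pm\tfrac13 .$$
Since $q_1+q_2+q_3\geq\frac53$, there is no index outside $J$. The only choices with the required sum are the two vectors in (v).
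\end{proof}

\begin{remark}
Setting $b=0$ in Theorem \ref{thclass} answers Franceschetti's question for all Dirichlet laws. Up to order, $\bX_d(t)$ is uniform in the ball exactly for the ten vectors of Table \ref{tabu}. In particular this never happens for $d\geq5$.
\end{remark}

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
$d$&$\bq$\\ \hline
$2$&$(1,1,1)$, $(1,1,2)$\\
$3$&$(2,2)$, $(2,3)$, $(\frac12,\frac12,\frac12)$, $(\frac12,\frac12,\frac32)$, $(\frac13,\frac23,\frac23)$, $(\frac13,\frac23,\frac43)$\\
$4$&$(1,1)$, $(1,2)$
\end{tabular}
\end{center}
\caption{All the Dirichlet flights that end uniformly in the ball.}\label{tabu}
\end{table}

\begin{remark}
The exceptional flights can be tested against the elementary formulae
$$E\{V\}=\frac{\sum_j(q_j)_2}{(Q)_2},\qquad E\{V^2\}=\frac{\sum_j(q_j)_4+(1+\frac2d)\sum_{i\neq j}(q_i)_2(q_j)_2}{(Q)_4}.$$
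These give $(\frac13,\frac16)$ in case (iii), $(\frac13,\frac5{33})$ in case (iv), and $(\frac35,\frac37)$ for both vectors in (v). They agree with $E\{V^m\}=(\frac d2)_m/(\frac k2)_m$.

Each exceptional flight ends with the same law as a flight with equal parameters and the same $d$ and $n$. However, its unordered steps have a different law. Indeed, $E\{\prod_j(\tau_j/t)\}=\prod_jq_j/(Q)_{n+1}$ equals $\frac1{110}$ and $\frac4{455}$ in case (v), against $\frac1{105}$ for $(\frac12,\frac12,\frac12)$. In case (iv) it is $\frac2{1001}$ against $\frac1{495}$, and in case (iii) it is $\frac1{15840}$ against $\frac1{15120}$.
\end{remark}

\begin{remark}
Projections give no further examples. Suppose that the projection of $\bX_d(t)$ on $\mathbb{R}^m$, $1\leq m<d$, has a density proportional to $(c^2t^2-\|\bx_m\|^2)^{(k-m)/2-1}$. A coordinate of $\bW$ then has variance $1/k=E\{V\}/d$, so $k>d$. An isotropic law is determined by one coordinate. Hence $\bX_d(t)$ has the law \eqref{power}, and $\bq$ is listed in Theorem \ref{thclass}.
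\end{remark}

\section{On random flights in $\mathbb{R}^3$}

In three dimensions both hypergeometric functions in \eqref{dens} are elementary, whatever the parameters. Put
$$S(r)=\frac1{\sinh^nr}\prod_{j=1}^{n+1}\frac{\sinh((q_j-1)r)}{q_j-1},$$
where a factor with $q_j=1$ is read as $r$.

\begin{theorem}\label{th3}
Let $d=3$ and $Q>2$, and write $\|\bx_3\|=ct\tanh\chi$ with $\chi>0$. Then
\begin{equation}\label{dens3}
p_{\bX_3}(\bx_3,t;n)=\frac{(Q-1)(Q-2)}{2\pi^2}\,\frac{(c^2t^2-\|\bx_3\|^2)^{\frac{Q-3}2}}{(ct)^{Q-1}\|\bx_3\|}\int_0^{\pi/2}\Re S(\chi+i\theta)\,\cos^{Q-3}\theta\,d\theta .
\end{equation}
\end{theorem}

\begin{proof}
Take $l=0$ in Theorem \ref{thdens}. The identity $F(a,a+\frac12;2a+1;z)=(2/(1+\sqrt{1-z}))^{2a}$ (AS 15.1.13) gives $K(u)=2^{Q-3}(1-\sqrt u)^{Q-3}$. We choose the path
$$u=\tanh^2\chi\,\tanh^2r,\qquad r=\chi+i\theta,\qquad0\leq\theta\leq\frac\pi2 .$$
It runs in the upper half-plane from $v^2$ to $1$, because $\tanh r$ lies in the first quadrant. Along it, by \eqref{quad} and \eqref{der},
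$$\Pi\left(\frac uv\right)=\frac{\cosh^Qr}{\sinh r}\,S(r),\qquad1-\sqrt u=\frac{\cos\theta}{\cosh\chi\cosh r},\qquad du=2iv\,\frac{\sinh r}{\cosh^3r}\,d\theta .$$
The powers of $\cosh r$ cancel in \eqref{dens}. Since $\cosh^{-2}\chi=1-v$, we obtain \eqref{dens3}.
\end{proof}

\begin{remark}
If the particle turns at every event of a homogeneous Poisson process $N(t)$, then given $N(t)=n\geq2$ its density is \eqref{dens3} with $Q=n+1$ and $S(r)=r^{n+1}/\sinh^nr$.
\end{remark}

\begin{remark}
De Gregorio and Orsingher (2012, Section 4) consider the motion $\underline{\bf U}_3(t)$ that turns only at every second Poisson event. They find its law given $N(t)=2n+1$, and leave the case $N(t)=2n$ unevaluated for $n\geq2$. In that case $\bq=(2,\dots,2,1)$, $Q=2n+1$ and $S(r)=r$. Wallis's integral turns \eqref{dens3} into
$$\frac{(2n)!}{2\pi\,((n-1)!)^2}\,\frac{(c^2t^2-\|\bx_3\|^2)^{n-1}}{(2ct)^{2n}\,\|\bx_3\|}\,\log\frac{ct+\|\bx_3\|}{ct-\|\bx_3\|},\qquad n\geq1 .$$
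Given $N(t)=2n+1$, the density is that of case (i) in Theorem \ref{thclass}. Let $\lambda$ be the rate of the process and $\zeta=\sqrt{c^2t^2-\|\bx_3\|^2}$. Summing over both parities, the absolutely continuous part of the law of $\underline{\bf U}_3(t)$ has density
$$\frac{\lambda^2e^{-\lambda t}}{4\pi c^2}\left[\frac1\zeta\,I_1\left(\frac{\lambda\zeta}c\right)+\frac1{2\|\bx_3\|}\,I_0\left(\frac{\lambda\zeta}c\right)\log\frac{ct+\|\bx_3\|}{ct-\|\bx_3\|}\right],$$
where $I_0$ and $I_1$ are modified Bessel functions. The remaining mass $(1+\lambda t)e^{-\lambda t}$ is uniform on the sphere of radius $ct$. Pogorui and Rodr\'iguez-Dagnino (2011) studied the density of this motion by other methods, and we include it only as an illustration of Theorem \ref{th3}.
\end{remark}

\end{document}
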